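\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The Spectrum of Singularities of Volterra-L\'evy Processes\\ with General Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We study the pointwise H\"older exponent $h_M$ of
$$M(t)=\int_0^tF(t,r)\,dX(r),$$
where $X$ is a L\'evy process with infinite L\'evy measure. When $F(t,r)=g(t-r)$ for an arbitrary compactly supported H\"older function $g$, we find the Hausdorff dimension of $\{h_M\le h\}$ for every $h$. When $F$ has a singularity of order $d$ on the diagonal, we find the entire spectrum of singularities, assuming the least possible number of derivatives in $t$ and none in $r$. We also extend Neuman's theorem on the exponent with gauge function $F$ to an identity that holds at all times, and show that his theorem needs a condition on the drift.

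\section{Introduction and main results}

\subsection{Volterra-L\'evy Processes}
The subject of this paper is the pointwise regularity of
\begin{equation}\label{M}
M(t)=\int_0^tF(t,r)\,dX(r),\qquad t\ge0,
\end{equation}
where $X$ is a real L\'evy process and $F$ is deterministic. Up to a smooth term, the kernel $(t-r)^d$ gives the linear fractional stable motion and the fractional L\'evy processes, whose spectra were found by Balan\c ca \cite{Bal}. Mytnik and Neuman \cite{MN} and Neuman \cite{Neu} studied kernels whose derivatives imitate those of $(t-r)^d$. Our aim is to do without such asymptotic assumptions.

Let $W$ be a Brownian motion, and let $J=\sum_i\delta_{(r_i,x_i)}$ be an independent Poisson measure on $\R_+\times\R$ with intensity $\Lambda=dr\,\pi(dx)$. We write $\tilde J=J-\Lambda$ and
$$X(t)=bt+\sqrt Q\,W(t)+\int_0^t\!\!\int_{|x|\le1}x\,d\tilde J+\int_0^t\!\!\int_{|x|>1}x\,dJ .$$
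We always assume $\pi(\R)=\infty$. Put $\bar\pi(y)=\pi(|x|>y)$ and
$$\Psi(\xi)=Q\xi^2+\int 1\wedge(x\xi)^2\,\pi(dx),\qquad
\beta=\inf\Big\{p>0:\int_{|x|\le1}|x|^p\pi(dx)<\infty\Big\}.$$
Let $\beta'=\beta$ if $Q=0$, and $\beta'=2$ otherwise. The function $\Psi$ increases with $|\xi|$, and $\Psi(a\xi)\le a^2\Psi(\xi)$ for $a\ge1$.

\subsection{Two Classes of Kernel Functions}\label{kernels}
Kernels are Borel functions on $\R\times\R_+$ that vanish for $t\le r$. We write $F_r=F(\cdot,r)$.

\begin{definition}
$F$ is a \emph{moving average kernel} if $F(t,r)=g(t-r)$, where $g:\R\to\R$ is H\"older continuous of some positive order and vanishes outside an interval $[0,L]$.
\end{definition}

A function $g$ with a $C^\infty$ tail is covered too. By integration by parts, removing the tail with a smooth cutoff changes $M$ by a $C^\infty$ function.

\begin{definition}
Let $d>0$ and let $m>d$ be an integer. $F$ has \emph{order $(d,m)$} if $F_r\in C^m(r,\infty)$ for every $r$, and for all $T,\eps>0$ there are $C,\delta>0$ such that, for $0\le r<t\le T$,
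$$|\partial_t^kF(t,r)|\le C(t-r)^{d-k-\eps}\quad(0\le k\le m),\qquad
|F(t,r)|\ge(t-r)^{d+\eps}\quad\text{if }t-r\le\delta .$$
\end{definition}

In both classes there is $\eta\in(0,1]$ such that the $F_r$ are locally $\eta$-H\"older, uniformly in $r$. By Kunita's inequality, the increment over $[s,t]$ of the integral against $W$ and $\tilde J$ has $p$-th moment $O(|t-s|^{p\eta})$ for all $p\ge2$. So $M$ has a locally $\eta/2$-H\"older version. We use this version, and set $M=0$ on $(-\infty,0]$.

The kernels of \cite{Neu} form the class $SR^k_d(0+)$, where $0<d<1$ and $k\ge2$. They are continuous on $\{r\le t\}$, and positive and $C^k$ on $\{r<t\}$. Moreover, as $t-r\to0$, the ratio $(t-r)^{i+j}\partial_t^i\partial_r^jF/F$ tends locally uniformly to its value for the kernel $(t-r)^d$. This is required for $(i,j)=(1,0),(0,2)$ and for $j=1$, $0\le i<k$. Integrating $\partial_r\log F$ and then $\partial_r\partial_t^iF$ in $r$, we see that such a kernel has order $(d,k-1)$.

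\subsection{Multifractal Analysis}
The H\"older exponent $h_f(t)$ is the supremum of those $h$ for which $|f(s)-P(s)|\le C|s-t|^h$ near $t$, for some polynomial $P$. The spectrum of singularities is the map $h\mapsto\dim\{h_f=h\}$. Here $\dim$ is Hausdorff dimension, and we set $\dim\emptyset=0$.

Let $\ell(t)$ be the supremum of those $v\ge0$ for which $|x_i|\le C|r_i-t|^v$ for all $r_i$ near $t$. Jaffard \cite{Jaf} proved the next theorem under a mild condition on $\pi$, which Balan\c ca \cite[Section 2.1]{Bal} removed.

\begin{theorem}[\cite{Jaf,Bal}]\label{jaffard}
Let $\beta>0$. Almost surely, $h_X(t)=\min\{\ell(t),1/\beta'\}$ for all $t>0$. In each open interval, $\{h_X=v\}$ has dimension $\beta v$ for $0\le v<1/\beta'$, and dimension $1$ for $v=1/\beta'$.
\end{theorem}

Balan\c ca carried this spectrum over to fractional processes, using the fact that fractional integration shifts the 2-microlocal spaces. For $F\in SR_d^2(0+)$, Neuman \cite{Neu} considered instead the \emph{exponent with gauge function $F$}. This is $\bar h^d_M(t)=d+\sup v$, the supremum being over those $v\ge0$ for which some polynomial $P$ of degree at most $d+v$ satisfies
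\begin{equation}\label{gauge}
|(M-P)(u)-(M-P)(w)|\le CF(u,w)\,(|u-t|+|w-t|)^v\quad\text{for all $w<u$ near $t$}.
\end{equation}
His main result \cite[Theorem 1.11]{Neu} states that if $Q=0$, $\beta>0$ and $F\in SR_d^{\lfloor d+1/\beta\rfloor+2}(0+)$, then almost surely
\begin{equation}\label{neuman}
\dim\{t\in[0,1]:\bar h_M^d(t)=d+v\}=\beta v,\qquad 0\le v<1/\beta .
\end{equation}
Taking $u=t$ or $w=t$ in \eqref{gauge} shows that $\bar h^d_M\le h_M$. However, \eqref{neuman} does not give the spectrum of $h_M$. The gauge exponent detects every jump separately, whereas the effects of two jumps on $h_M$ may cancel; see the oscillating singularities found in \cite{Bal}.

We also draw on the theory of random covering sets. Write $\HH^s_\infty(A)=\inf\sum_k|I_k|^s$ for the Hausdorff content, the infimum being over covers of $A$ by intervals. Following work of Persson \cite{Per}, Feng, J\"arvenp\"a\"a, J\"arvenp\"a\"a and Suomala \cite{FJJS} showed that the upper limit of randomly translated open sets $A_n$ has dimension $\inf\{s:\sum_n\HH_\infty^s(A_n)<\infty\}$. The shape of formula \eqref{D} below comes from their theorem. A related model, in which one pulse is randomly dilated and translated, was analyzed by Sa\"es and Seuret \cite{SS}.

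\subsection{Main Results}
Let $\Delta^m_y$ be the forward difference of order $m$ and step $y$, and let $B(t,\rho)=[t-\rho,t+\rho]$. For $h>0$ put
$$\omega_m(f,I)=\sup_{[s,s+my]\subset I}|\Delta_y^mf(s)|,\qquad
N_hf(t)=\sup_{0<\rho\le1}\rho^{-h}\,\omega_{\lfloor h\rfloor+1}(f,B(t,\rho)).$$
Thus $N_h$ is a maximal function of the kind studied in \cite{DS}. For a moving average kernel, define
\begin{gather}
A_h(x)=\{u:|x|\,N_hg(u)>1\},\nonumber\\
D_0(h)=\inf\Big\{s\in(0,1]:\int\HH^s_\infty(A_h(x))\,\pi(dx)<\infty\Big\},\qquad D(h)=\lim_{h'\downarrow h}D_0(h'),\label{D}
\end{gather}
with $\inf\emptyset=1$. The limit exists because $D_0$ is nondecreasing, as we shall see. Call $h>0$ \emph{admissible} if
\begin{equation}\label{adm}
\int|A_h(x)|\,\pi(dx)<\infty\qquad\text{and}\qquad
\sup_{0<y\le1}\int_\R\Psi\big(y^{-h}\Delta_y^{\lfloor h\rfloor+1}g(u)\big)\,du<\infty,
\end{equation}
where $|A|$ is Lebesgue measure. Both conditions hold if $\int\Psi(N_hg(u))\,du<\infty$. Let $H\in(0,\infty]$ be the supremum of the admissible numbers.

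\begin{theorem}\label{thmA}
Let $F$ be a moving average kernel. Almost surely, the following hold for every nonempty open set $V\subset(L,\infty)$.
\begin{itemize}
\item[\bf(a)] $h_M(t)=H$ for Lebesgue almost every $t\in V$.
\item[\bf(b)] $\dim\{t\in V:h_M(t)\le h\}=D(h)$ for every $h\in(0,H)$.
\item[\bf(c)] $\dim\{t\in V:h_M(t)=h\}=D(h)$ for every $h\in(0,H)$ such that either $D(h)=0$, or $D(h')<D(h)$ for all $h'<h$. Every $h\in(0,H)$ has this property if, for some $\alpha,c>0$,
\begin{equation}\label{scal}
\bar\pi(\theta y)\ge c\,\theta^{-\alpha}\bar\pi(y),\qquad\theta,y\in(0,1].
\end{equation}
\item[\bf(d)] Suppose that $g\in C^\infty(0,\infty)$, and that on some interval $(0,\delta]$ it is positive and nondecreasing, with $|g^{(k)}(u)|\le C_ku^{-k}g(u)$ for all $k$. Then $h_M\le H$ everywhere on $V$.
\end{itemize}
\end{theorem}

Parts (a) and (b) give $\dim\{h_M\le h\}$ for all $h$, with no further hypothesis on $g$ or $X$. Condition \eqref{scal} holds for stable and tempered stable processes, and whenever $\bar\pi$ is regularly varying at $0$ with negative index.

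For kernels that are not convolutions, the drift plays a role. If $\beta'<1$, let $b_0=b-\int_{|x|\le1}x\,\pi(dx)$. We use the following condition.
\begin{itemize}
\item[\bf(G)] If $\beta'<1$ and $b_0\ne0$, then $G(t)=\int_0^tF(t,r)\,dr$ belongs to the H\"older class $C^h_{\rm loc}(0,\infty)$ for every $h<d+1/\beta'$.
\end{itemize}

\begin{theorem}\label{thmB}
Let $\beta>0$, let $F$ have order $(d,m)$ with $m\ge d+1/\beta'$, and assume {\rm(G)}. Almost surely, $d\le h_M\le d+1/\beta'$ on $(0,\infty)$. The lower value is taken at every jump time of $X$, and the upper value almost everywhere. Moreover, for every nonempty open $V\subset(0,\infty)$,
$$\dim\{t\in V:h_M(t)=d+v\}=\beta v,\qquad\forall v\in[0,1/\beta').$$
\end{theorem}

\begin{theorem}\label{thmC}
In Theorem \ref{thmB}, suppose also that $d<1$ and $F\in SR^2_d(0+)$. Then, almost surely,
$$\bar h^d_M(t)=d+h_X(t),\qquad\forall t\in(0,1).$$
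\end{theorem}

By Section \ref{kernels}, the kernels in \eqref{neuman} are smooth enough for both theorems. So under (G), Theorems \ref{jaffard} and \ref{thmC} give \eqref{neuman}, settle the remaining values of $v$, and allow a Brownian component. The next result shows that the bound on $m$ is optimal, and that \eqref{neuman} is false without a condition on the drift.

\begin{proposition}\label{sharp}
{\bf(a)} Let $\beta>0$ and $d<m<d+1/\beta'$. There is a kernel of order $(d,m)$ for which $h_M<d+1/\beta'$ almost everywhere, almost surely.

{\bf(b)} Let $d,\beta\in(0,1)$, and let $X(t)-t$ be a $\beta$-stable subordinator. There is $F\in\bigcap_kSR_d^k(0+)$ such that $\dim\{t>0:h_M(t)>d+1\}\le\beta$ almost surely. Hence \eqref{neuman} fails for all $v\in(1,1/\beta)$.
\end{proposition}

We end with three applications of Theorem \ref{thmA} in which the spectrum of $M$ is not a translate of that of $X$. Let $\chi$ be a smooth compactly supported function equal to $1$ near $0$. The formulas for $g$ refer to $u>0$.

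\begin{proposition}\label{examples}
The following hold almost surely on $(L,\infty)$. In {\rm(a)} and {\rm(b)}, assume $Q=0$ and $\beta>0$.
\begin{itemize}
\item[\bf(a)] Let $g(u)=u^a\sin(u^{-\gamma})\chi(u)$ with $a,\gamma>0$. Then $H=(a+1/\beta)/(1+\gamma)$, and $\dim\{h_M=h\}=\beta((1+\gamma)h-a)$ for $a/(1+\gamma)\le h\le H$.
\item[\bf(b)] Let $g$ be the Cantor function on $[0,1]$, extended by $g(u)=g(2-u)$, and let $\kappa=\log2/\log3$. Then $H=\kappa+(1-\kappa)/\beta$, and $\dim\{h_M=h\}=\kappa+\beta(h-\kappa)$ for $\kappa\le h\le H$.
\item[\bf(c)] Let $g(u)=e^{-1/u}\sin(e^{1/u})\chi(u)$, and let $X$ be the driftless subordinator with $\pi(dx)=x^{-1}\one_{(0,1/2)}(x)\,dx$. Then $H=1$, but $\dim\{h_M\ge1+c\}\ge1-c$ for $0<c<1$.
\end{itemize}
\end{proposition}

By (c), exponents above $H$ can occur when the hypothesis of Theorem \ref{thmA}(d) fails. We do not determine their spectrum. Nor do we determine the individual level sets on an interval where $D$ is constant and positive.

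Section \ref{prelim} collects basic estimates. In Section \ref{jump} we show that the oscillation of $M$ is controlled by the largest contribution of a single jump. Section \ref{bounds} contains the dimension bounds for both classes of kernels, including the argument that rules out cancellation. The theorems are proved in Sections \ref{pfA} and \ref{pfB}, and the two propositions in Section \ref{pfex}.

\section{Properties of the Maximal Function and of the Stochastic Integral}\label{prelim}
The map $f\mapsto N_hf(t)$ is subadditive. For continuous $f$, the function $N_hf$ is a supremum of continuous functions, so the sets $\{N_hf>n\}$ are open.

\begin{lemma}\label{max}
Let $f$ be continuous, with $|f|\le a$ on $B(t,1)$.
\begin{itemize}
\item[\bf(a)] Let $m>h$ and $S=\sup_{\rho\le1}\rho^{-h}\omega_m(f,B(t,\rho))$. Then $S\le2^mN_hf(t)$ and $N_hf(t)\le C(a+S)$. If $S<\infty$ and $h\notin\mathbb N$, then $|f(s)-P(s)|\le C(a+S)|s-t|^h$ on $B(t,1)$ for some polynomial $P$ of degree at most $h$.
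\item[\bf(b)] $h_f(t)=\sup\{h:N_hf(t)<\infty\}$.
\item[\bf(c)] If $h<h'$, then $N_hf(t)\le C\big(a+a^{1-h/h'}N_{h'}f(t)^{h/h'}\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality follows from $\omega_{k+1}\le2\omega_k$. Whitney's theorem \cite[Chapter 6]{DL} says that the uniform distance on $I$ from $f$ to the polynomials of degree less than $m$ is at most $C_m\omega_m(f,I)$. So there are polynomials $P_j(s)=\sum_{k<m}a_{j,k}(s-t)^k$ with $|f-P_j|\le CS2^{-jh}$ on $B(t,2^{-j})$. By equivalence of norms on polynomials,
$$|a_{0,k}|\le C(a+S),\qquad|a_{j+1,k}-a_{j,k}|\le CS2^{j(k-h)}.$$
For $k>h$ this gives $|a_{j,k}|2^{-jk}\le C(a+S)2^{-jh}$. These terms may therefore be dropped from $P_j$, which bounds $N_hf(t)$. For $k<h$, the $a_{j,k}$ converge at rate $CS2^{j(k-h)}$, and their limits define $P$. This proves (a), and (b) follows. For (c), apply (a) with $m=\lfloor h'\rfloor+1$, and use $\omega_m\le(2^ma)^{1-h/h'}\omega_m^{h/h'}$.
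\end{proof}

For a bounded Borel function $f$ with compact support in $\R_+$, and for $\lambda>0$, define
$$c(f,\lambda)=b\int f\,dr+\int xf(r)\big(\one_{\{|xf(r)|\le\lambda\}}-\one_{\{|x|\le1\}}\big)\,d\Lambda .$$

\begin{lemma}\label{scalar}
Let $Y=\int f\,dX$ and $\Sigma=\int\Psi(f(r)/\lambda)\,dr$. Then
\begin{itemize}
\item[\bf(a)] $\PP\big(|Y-c(f,\lambda)|>z\lambda,\ \sup_i|x_if(r_i)|\le\lambda\big)\le2e^{\Sigma-z}$ for all $z>0$;
\item[\bf(b)] $\sup_a\PP(|Y-a|\le\lambda)\le C\Sigma^{-1/2}$, where $C$ is an absolute constant.
\end{itemize}
\end{lemma}

\begin{proof}
On the event $\sup_i|x_if(r_i)|\le\lambda$, the variable $Y-c(f,\lambda)$ equals
$$Z=\sqrt Q\int f\,dW+\int xf(r)\one_{\{|xf(r)|\le\lambda\}}\,d\tilde J .$$
Since $e^u-1-u\le u^2$ for $|u|\le1$, we have $\EE e^{\pm Z/\lambda}\le e^\Sigma$. This gives (a).

The law of $Y/\lambda$ is infinitely divisible, and its Gaussian variance $\sigma^2$ and L\'evy measure $\nu$ satisfy $\sigma^2+\int1\wedge u^2\,d\nu=\Sigma$. So (b) is Le Cam's bound for the concentration function of such a law \cite[Chapter III]{Pet}.
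\end{proof}

Let $\Gamma\subset[0,T]\times\R$ satisfy $\Lambda(\Gamma)<\infty$. Subtracting $\sum_{(r_i,x_i)\in\Gamma}x_iF_{r_i}$ from $M$ leaves a process determined by $W$ and the points outside $\Gamma$. Let $Z$ be any random variable determined by these data. The Mecke formula \cite[Theorem 4.1]{LP} then gives, for measurable $\phi\ge0$,
\begin{equation}\label{mecke}
\EE\sum_{(r_i,x_i)\in\Gamma}\phi(r_i,x_i,M,Z)=\int_\Gamma\EE\,\phi(r,x,M+xF_r,Z)\,d\Lambda .
\end{equation}

\section{Bounds on the H\"older Exponent}\label{jump}
\paragraph{Convention and notation.}
The kernel belongs to either class, and we set $L=0$ for kernels of order $(d,m)$. Put $f_{s,y}(r)=\Delta_y^mF_r(s)$, so that $\Delta^m_yM(s)=\int f_{s,y}\,dX$. We say that $({\rm C}_h)$ holds with an integer $m>h$ if, for each compact interval $K\subset(L,\infty)$, there is $C$ such that
$$\int\Psi(y^{-h}f_{s,y}(r))\,dr\le C,\qquad|c(f_{s+y,y},\lambda)-c(f_{s,y},\lambda)|\le C\lambda$$
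for all $s\in K$, $0<y\le1$ and $\lambda\ge y^h$.

\begin{proposition}\label{onejump}
Assume $({\rm C}_h)$, and let $K\subset(L,\infty)$ be a compact interval. Almost surely there is $C<\infty$ such that, for every interval $I\subset K$ with $|I|\le1/2$,
$$\omega_{m+1}(M,I)\le C\log(1/|I|)\Big(|I|^h+\sup_i|x_i|\,\omega_m(F_{r_i},I)\Big).$$
\end{proposition}

\begin{proof}
Fix $R\ge1$ with $R\eta/2\ge h$, and let $\tau_j=2^{-jR}$. At stage $j$, consider the triples $(s,y,\lambda)$ with
$$s\in K\cap\tau_j\mathbb Z,\qquad y\in(0,2^{-j}]\cap\tau_j\mathbb Z,\qquad\lambda\in\{2^{k-jh}:0\le k\le\lceil jh\rceil\}.$$
There are $O(j2^{2jR})$ of them. Apply Lemma \ref{scalar}(a) with $z=C_1j$, where $C_1$ is large. By the Borel--Cantelli lemma, for all large $j$ and all these triples,
\begin{equation}\label{bc}
\sup_i|x_if_{s,y}(r_i)|\le\lambda\quad\Longrightarrow\quad|\Delta_y^mM(s)-c(f_{s,y},\lambda)|\le C_1j\lambda .
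\end{equation}

Let $2^{-j-1}<|I|\le2^{-j}$, and put $a=\sup_i|x_i|\omega_m(F_{r_i},I)$. Since $a=O(|I|^\eta)$, for large $j$ some listed $\lambda$ satisfies $a\le\lambda\le\max\{2a,2^{-jh}\}$. Suppose that $(s,y)$ is a grid pair with $[s,s+(m+1)y]\subset I$. Apply \eqref{bc} at $s$ and at $s+y$, and subtract. By $({\rm C}_h)$ we get $|\Delta_y^{m+1}M(s)|\le Cj\lambda$.

For any other pair with $[s,s+(m+1)y]\subset I$, either $y<2\tau_j$, or there is such a grid pair within $2\tau_j$ in each coordinate. In both cases H\"older continuity bounds the error by $C\tau_j^{\eta/2}\le C2^{-jh}$. The finitely many remaining values of $j$ affect only the constant.
\end{proof}

Taking $I=B(t,\rho)$ and using Lemma \ref{max}, we obtain the following.

\begin{corollary}\label{point}
Assume $({\rm C}_h)$. Almost surely, $h_M(t)\ge h$ at every $t>L$ such that $\sup_i|x_i|N_hF_{r_i}(t)<\infty$.
\end{corollary}

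For a bound in the other direction, we adapt the proof by Dvoretzky, Erd\H os and Kakutani \cite{DEK} that Brownian motion is nowhere differentiable.

\begin{proposition}\label{every}
Let $K\subset(0,\infty)$ be a compact interval, and suppose that
\begin{equation}\label{innov}
\limsup_{y\downarrow0}\ \inf_{t\in K}\int_{t-y}^t\Psi(y^{-h}F(t,r))\,dr=\infty .
\end{equation}
Then almost surely $h_M\le h$ throughout the interior of $K$.
\end{proposition}

\begin{proof}
Fix $h'>h$ and $k=\lfloor h'\rfloor+1$, and let $y\to0$ along a sequence realizing \eqref{innov}. Call $t\in K\cap y\mathbb Z$ \emph{quiet} if $|\Delta_y^kM(t-ky)|\le y^h$. This difference is the sum of $\int_{t-y}^tF(t,r)\,dX(r)$ and a variable determined by $X$ up to time $t-y$. By Lemma \ref{scalar}(b), for small $y$ the conditional probability that $t$ is quiet, given this past, is at most $1/2$.

Let $q=\lceil2\log_2(1/y)\rceil$. The probability that some $q$ consecutive grid points are quiet is $O(y)$. So almost surely there are arbitrarily small $y$ with no such run. On the other hand, suppose that $N_{h'}M(t)<\infty$ at an interior point $t$. For all small $y$ we then have
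$$\omega_k\big(M,B(t,(q+k)y)\big)\le C(qy)^{h'}\le y^h,$$
which produces a run. Hence $N_{h'}M=\infty$ throughout the interior. Now let $h'\downarrow h$.
\end{proof}

\section{Upper and Lower Bounds for the Spectrum of Singularities}\label{bounds}
\paragraph{Convention.}
In this section we are given $H\in(0,\infty]$ and open sets $A_h(x)\subset[-1,L+1]$, for $0<h<H$. These sets depend only on $|x|$ and increase with it. The function $D_0$ defined from them by \eqref{D} is assumed to be nondecreasing. We make two further assumptions, which will be checked for each class of kernels.
\begin{itemize}
\item[\bf(A1)] For every $h<H$, condition $({\rm C}_h)$ holds and $\int|A_h(x)|\,\pi(dx)<\infty$.
\item[\bf(A2)] Let $h<h'<H$ and $T,n,\delta>0$. For all small $|x|$ we have $A_h(x)\subset[-\delta,L+\delta]$ and, for all $t,r\in[0,T]$,
$$|x|N_hF_r(t)>1\ \Rightarrow\ t-r\in A_{h'}(x),\qquad
t-r\in A_h(2x)\ \Rightarrow\ |x|N_{h'}F_r(t)>n .$$
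\end{itemize}

\begin{proposition}\label{upper}
Almost surely, $h_M\ge H$ almost everywhere on $(L,\infty)$, and $\dim\{t>L:h_M(t)\le h\}\le D(h)$ for all $h<H$.
\end{proposition}

\begin{proof}
Fix $h<h'<H$ and $s\in(0,1]$ with $\int\HH^s_\infty(A_{h'}(x))\,\pi(dx)<\infty$. Fix $T$ and enumerate the jumps with $r_i\le T$, so that $x_i\to0$. Almost surely $\sum_i\HH^s_\infty(A_{h'}(x_i))<\infty$. Therefore $E=\limsup_i(r_i+A_{h'}(x_i))$ has zero $s$-dimensional content. So does $Z=\bigcap_{x\neq0}A_{h'}(x)$, because $\pi$ is infinite.

Let $L<t<T-1$ and $h_M(t)<h$. By Corollary \ref{point}, either infinitely many of the numbers $|x_i|N_hF_{r_i}(t)$ exceed $1$, or one of them is infinite. By (A2), $t\in E\cup\bigcup_i(r_i+Z)$. Thus $\{t>L:h_M(t)<h\}$ has zero $s$-dimensional Hausdorff measure.

By (A1) we may take $s=1$, which gives the first claim. The second follows by using countably many triples $(h,h',s)$.
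\end{proof}

For the lower bound we spread a measure over the times at which one jump, taken alone, creates a large oscillation. The Mecke formula shows that the rest of the process cancels this oscillation only on a set of small measure. Dyadic intervals are taken to be half-open.

\begin{lemma}\label{step}
Let $h<h'<H$, $0<s<D_0(h)$ and $n\ge1$, and put $U=\{N_{h'}M>n\}$. Let $I$ be a dyadic interval with closure in $(L,\infty)$. Almost surely there is a probability measure $\nu$ on $I$, with closed support in $U$, whose density is a finite dyadic step function and which satisfies
\begin{equation}\label{frost}
\nu(I')\le12\,(|I'|/|I|)^s\qquad\text{for all dyadic }I'\subset I .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\sigma\in(s,D_0(h))$ and $T>\sup I$. By Frostman's lemma \cite[Theorem 8.8]{Mat}, a bounded open set $A$ carries a measure of mass at least $c\HH^\sigma_\infty(A)$ that gives each interval $I'$ mass at most $|I'|^\sigma$. Choose one such measure on each $A_h(2^{-j})$, and call it $\nu_x$ for $2^{-j-1}<|x|\le2^{-j}$. Then $\nu_x$ is carried by $A_h(2x)$, and $\int_{|x|\le x_0}\nu_x(\R)\,\pi(dx)=\infty$ for every $x_0\in(0,1]$.

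Let $k\ge1$. By (A2), choose $x_0$ so that, for $|x|\le x_0$, we have $I-A_h(2x)\subset[0,T]$ and
\begin{equation}\label{big}
|x|N_{h'}F_r(t)>n+k\qquad\text{if }t\in I,\ t-r\in A_h(2x).
\end{equation}
Choose $\eps>0$ with $S:=\int_{\eps<|x|\le x_0}\nu_x(\R)\,\pi(dx)\ge k$, and define
$$\mu=\frac1S\sum_{r_i\le T,\ \eps<|x_i|\le x_0}\nu_{x_i}(\,\cdot-r_i).$$
On $I$, the mean of $\mu$ is Lebesgue measure. For an interval $I'\subset I$, the variable $\mu(I')$ is a Poisson sum whose terms are at most $a=|I'|^\sigma/k$. Hence
$$\operatorname{Var}\mu(I')\le a|I'|,\qquad\EE e^{\mu(I')/a}\le e^{2|I'|/a}.$$
The first bound gives $\mu(I)\to|I|$ in probability as $k\to\infty$. The second gives
$$\PP\big(\mu(I')>3|I|^{1-s}|I'|^s\text{ for some dyadic }I'\subset I\big)
\le\sum_{j\ge0}2^j\exp\big(-k|I|^{1-\sigma}2^{j(\sigma-s)}\big)\longrightarrow0 .$$

For $t,r,x$ as in \eqref{big}, the inequality $N_{h'}(M+xF_r)(t)\le n$ forces $N_{h'}M(t)>k$. So \eqref{mecke} yields
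$$\EE\,\mu(I\setminus U)\le\int_I\PP(N_{h'}M(t)>k)\,dt,$$
and this tends to $0$ by Proposition \ref{upper}.

Thus, with probability tending to one, $\mu(I\cap U)\ge|I|/2$ and the normalized restriction of $\mu$ to $I\cap U$ satisfies \eqref{frost} with constant $6$. Almost surely this happens for some $k$. Now $I\cap U$ is a countable disjoint union of dyadic intervals with closures in $U$. Keep finitely many of them that carry at least half of the mass, spread the mass uniformly on each, and normalize. Since $s\le1$, the resulting measure satisfies \eqref{frost}.
\end{proof}

The next step is a nested construction of the type used for sets with large intersection \cite{Fal}. Such sets were applied to L\'evy processes by Durand \cite{Dur}.

\begin{proposition}\label{lower}
Almost surely, for every nonempty open $V\subset(L,\infty)$ and every $h<H$,
$$\dim\{t\in V:h_M(t)\le h\}=D(h).$$
The set $\{t\in V:h_M(t)=h\}$ has the same dimension if $D(h)=0$, or if $D(h')<D(h)$ for all $h'<h$.
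\end{proposition}

\begin{proof}
We work on the event where Proposition \ref{upper} holds and Lemma \ref{step} holds for all rational parameters. We may assume $D(h)>0$. Enumerate the sets $\{N_{h'}M>n\}$, for rational $h'\in(h,H)$ and $n\in\mathbb N$, as $U_1,U_2,\dots$. Their intersection is $\{h_M\le h\}$. Choose positive rationals $s_n$ increasing strictly to $D(h)$.

Let $\mu_0$ be the uniform distribution on a dyadic interval with closure in $V$, and put $\delta_0=1$. Suppose that the density of $\mu_{n-1}$ is a finite dyadic step function, bounded by $a$. Choose a dyadic length $\delta_n<\delta_{n-1}$ such that $12a\delta_n^{1-s_n}\le1$ and the density is constant on dyadic intervals of length $\delta_n$. For each such interval $I$ of positive mass, let $\nu_I$ be given by Lemma \ref{step} for $U_n$ and $s_n$. Put $\mu_n=\sum_I\mu_{n-1}(I)\nu_I$.

The support of $\mu_n$ lies in $U_n$ and in the support of $\mu_{n-1}$. For dyadic $I'$ we have
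$$\mu_n(I')=\mu_{n-1}(I')\quad\text{if }|I'|\ge\delta_n,\qquad\mu_n(I')\le|I'|^{s_n}\quad\text{if }|I'|\le\delta_n .$$
By induction, $\mu_k(I')\le|I'|^{s_n}$ whenever $k\ge n$ and $|I'|\le\delta_n$. Let $\mu$ be a weak limit point of $(\mu_k)$. It is a probability measure on $V\cap\{h_M\le h\}$, and $\mu(I')\le4|I'|^{s_n}$ for all open intervals of length at most $\delta_n/2$. Hence $\mu$ vanishes on every set of dimension less than $D(h)$. This proves the first claim.

If $D(h')<D(h)$ for all $h'<h$, then Proposition \ref{upper} shows that $\mu$ vanishes on each set $\{h_M\le h'\}$ with $h'<h$. So $\mu$ is carried by $\{h_M=h\}$, and the second claim follows.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{pfA}
Here $N_hF_r(t)=N_hg(t-r)$. Let $h<h'$. By Lemma \ref{max}(c), for small $|x|$,
\begin{equation}\label{boost}
u\in A_h(2x)\quad\Longrightarrow\quad|x|N_{h'}g(u)\ge c|x|^{1-h'/h},
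\end{equation}
and the right-hand side tends to infinity as $x\to0$. Also $N_hg(u)\le C\dist(u,[0,L])^{-h}$. These facts give (A2), and show that $D_0$ is nondecreasing.

For $s>L$, the functions $f_{s,y}$ are translates of one another within $\R_+$. So $c(f_{s,y},\lambda)$ does not depend on $s$, and every admissible $h$ satisfies $({\rm C}_h)$ with $m=\lfloor h\rfloor+1$.

\begin{lemma}\label{typical}
Let $t>L$. If $h$ is admissible, then $h_M(t)\ge h$ almost surely. If $\PP(h_M(t)>h)>0$, then $h$ is admissible.
\end{lemma}

\begin{proof}
Let $h$ be admissible. The expected number of $i$ with $t-r_i\in A_h(x_i)$ is finite. The set $\{N_hg=\infty\}$ is Lebesgue null, because it lies in every $A_h(x)$ and $\pi$ is infinite. Thus $\sup_i|x_i|N_hg(t-r_i)<\infty$ almost surely, and Corollary \ref{point} applies.

Now let $\PP(h_M(t)>h)>0$. There are $h'>h$ and $n\ge1$ such that the event
$$E=\big\{N_{h'}M(t)\le n,\ \ |\Delta_y^{\lfloor h\rfloor+1}M(t)|\le ny^h\text{ for all }y\le1\big\}$$
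has positive probability. Lemma \ref{scalar}(b) with $\lambda=ny^h$ gives the second condition in \eqref{adm}.

Suppose that the first condition fails, and let $\delta>0$. There are $\eps>0$ and an event $E'$, determined by $W$ and the points with $|x_i|>\eps$, such that $\PP(E\triangle E')\le\delta$. For every small $x_0\le\eps$, the set $\{(r,x):|x|\le x_0,\ t-r\in A_h(x)\}$ has infinite $\Lambda$-measure. Choose a subset $\Gamma$ with $\Lambda(\Gamma)=1$. By \eqref{boost}, we may assume that $|x|N_{h'}F_r(t)>2n$ on $\Gamma$.

Adding a point of $\Gamma$ then moves a configuration from $E\cap E'$ into $E'\setminus E$. By \eqref{mecke} and the Cauchy--Schwarz inequality,
$$\PP(E\cap E')\le\EE\big[J(\Gamma)\one_{E'\setminus E}\big]\le\sqrt{2\delta}.$$
So $\PP(E)\le\delta+\sqrt{2\delta}$ for every $\delta>0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{slope}
Assume \eqref{scal}. If $h$ is admissible and $h'<h$, then $D_0(h')\le\max\{0,D_0(h)-\alpha(h-h')\}$.
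\end{lemma}

\begin{proof}
Take $s\le1$ such that $\Phi(x)=\HH^s_\infty(A_h(x))$ is $\pi$-integrable. The sets $\{\Phi>z\}$ have the form $\{|x|>y\}$ or $\{|x|\ge y\}$. Applying \eqref{scal} to them and integrating in $z$ gives
\begin{equation}\label{layer}
\int_{|x|\le1}\Phi(\theta x)\,\pi(dx)\le C\theta^\alpha,\qquad0<\theta\le1 .
\end{equation}

Let $m=\lfloor h\rfloor+1$ and let $|x|$ be small. By Lemma \ref{max}(a), $A_{h'}(x)$ is covered by the sets
$$E_j=\{u:|x|\,\omega_m(g,B(u,2^{-j}))>c2^{-jh'}\},\qquad j\ge1,$$
and these are empty unless $j$ is large. If $u\in E_j$ and $u'\in B(u,2^{-j})$, then $B(u,2^{-j})\subset B(u',2^{1-j})$. Hence $B(u,2^{-j})\subset A_h(\theta_jx)$, where $\theta_j=C2^{-j(h-h')}\le1$.

Cover $A_h(\theta_jx)$ by open intervals, and replace them by the components of their union. Since $s\le1$, this does not increase the sum of the $s$-th powers of the lengths. Every component that meets $E_j$ has length at least $2^{-j}$. Therefore $\HH_\infty^{s'}(E_j)\le2^{j(s-s')}\Phi(\theta_jx)$ for $0<s'<s$. Summing over $j$ and using \eqref{layer}, we find that $\HH^{s'}_\infty(A_{h'}(x))$ is $\pi$-integrable whenever $s-s'<\alpha(h-h')$.
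\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemma \ref{typical} and Fubini's theorem give (a). The lemma also shows that every $h<H$ is admissible, so (A1) holds. Parts (b) and (c) now follow from Proposition \ref{lower} and Lemma \ref{slope}.

For (d), it is enough by Proposition \ref{every} to show that $h\le H$ whenever \eqref{innov} fails. The bound on $g'$ gives $g(2u)\le Cg(u)$ near $0$. So if \eqref{innov} fails, then $\Psi(y^{-h}g(y))\le C/y$ for small $y$. Fix $\theta\in(0,1)$. Since $g(\rho)\le g(\rho^\theta)$, there is $\delta_1>0$ such that
$$\Psi(\rho^{-\theta h}g(\rho))\le C\rho^{-\theta},\qquad0<\rho\le\delta_1 .$$
To estimate the oscillation of $g$ on $B(u,\rho)$, use the size of $g$ when $\rho\ge|u|/2$, and its derivatives when $\rho<|u|/2$. This gives
$$N_{\theta h}g(u)\le C+C\sup_{|u|\le\rho\le\delta_1}\rho^{-\theta h}g(\rho).$$
Hence $\Psi(N_{\theta h}g(u))\le C|u|^{-\theta}$ on $[-1,L+1]$. This bound is integrable, so $\theta h$ is admissible. Let $\theta\uparrow1$.
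\end{proof}

\section{Proofs of Theorems \ref{thmB} and \ref{thmC}}\label{pfB}

\begin{lemma}\label{ker}
Let $F$ have order $(d,m)$, and let $T>0$.
\begin{itemize}
\item[\bf(a)] For $0<\eps<d$, all intervals $I\subset[-T,T]$ and all $r\ge0$,
$$\omega_m(F_r,I)\le C|I|^{d-\eps}\big(1+\dist(r,I)/|I|\big)^{d-m}.$$
\item[\bf(b)] Let $t,r\in[0,T]$. If $h<d$, then $N_hF_r(t)\le C$. If $d\le h<\gamma<h'<m$, then $N_hF_r(t)\le C|t-r|^{d-\gamma}$, and $N_{h'}F_r(t)\ge c|t-r|^{d-\gamma}$ when $|t-r|$ is small.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), use the bound on $|F|$ if $\dist(r,I)\le|I|$. Otherwise use $\omega_m(F_r,I)\le|I|^m\sup_I|F_r^{(m)}|$.

The upper bounds in (b) follow from (a) and Lemma \ref{max}(a), because
$$\rho^{d-\gamma}(1+|t-r|/\rho)^{d-m}\le|t-r|^{d-\gamma}.$$
For the lower bound, let $k=\lfloor h'\rfloor+1$ and let $y>|t-r|$ be small. Then $\Delta^k_yF_r(r-(k-1)y)=F(r+y,r)$, and all the nodes of this difference lie in $B(t,(k+1)y)$. Since $|F(r+y,r)|\ge y^{d+h'-\gamma}$, we get $N_{h'}F_r(t)\ge cy^{d-\gamma}$. Let $y\downarrow|t-r|$.
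\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
We apply Section \ref{bounds} with $L=0$, $H=d+1/\beta'$ and
$$A_h(x)=\{u:|u|<1\wedge|x|^{1/(h-d)}\}\quad(h>d),\qquad A_h(x)=\emptyset\quad(h\le d).$$
For $h<H$, the function $|A_h(x)|$ is $\pi$-integrable and $D(h)=\beta(h-d)_+$. Lemma \ref{ker}(b) gives (A2).

We next check $({\rm C}_h)$ for $h<H$. If $\beta'=2$, take $p=2$. Otherwise take $p\in(\beta',2)$ with $h<d+1/p$, and with $p<1$ if $\beta'<1$. Then $\int_{|x|\le1}|x|^p\pi(dx)<\infty$, $\Psi(\xi)\le C(1+|\xi|^p)$ and $p(m-d)\ge1$. For $s\in K$ and $y\le1$, the function $f=f_{s,y}$ is supported in a fixed bounded interval. Lemma \ref{ker}(a), with $\eps$ small, gives
$$\int|f|^p\,dr\le Cy^{p(d-\eps)+1}\log(e/y)\le Cy^{ph}.$$
This proves the first inequality in $({\rm C}_h)$.

For the second, let $\lambda\ge y^h$. If $\beta'\ge1$, then $p>1$ and
$$|c(f,\lambda)|\le|b|\,\|f\|_1+\int_{|x|\le1,\ |xf|>\lambda}|xf|\,d\Lambda+C\lambda
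\le C\|f\|_p+C\lambda^{1-p}\|f\|_p^p+C\lambda\le C\lambda .$$
If $\beta'<1$, then
$$c(f,\lambda)=b_0\Delta_y^mG(s)+\int_{|xf|\le\lambda}xf\,d\Lambda .$$
The first term is $O(y^h)$ by (G). The second has modulus at most $C\lambda^{1-p}\int|f|^p\,dr+C\lambda\le C\lambda$. Thus (A1) holds.

Proposition \ref{lower} now gives the dimensions, and Proposition \ref{upper} gives $h_M\ge H$ almost everywhere. Corollary \ref{point} and Lemma \ref{ker}(b) give $h_M\ge d$ everywhere.

Let $h>H$, and choose $p<\beta'$ and $\eps>0$ with $p(h-d-\eps)>1$. For small $y$, the integral in \eqref{innov} is at least $\frac y2\Psi(cy^{d+\eps-h})$. Moreover $\limsup_{\xi\to\infty}\xi^{-p}\Psi(\xi)=\infty$. Indeed, otherwise $Q=0$ and $\bar\pi(y)=O(y^{-p})$, which would give $\beta'\le p$. Hence \eqref{innov} holds, and $h_M\le H$ everywhere.

Finally, $h_{F_r}(r)=d$ by Lemma \ref{ker}(b). For almost every $r$ we have $h_M(r)=H>d$ almost surely, and then $M+xF_r$ has exponent $d$ at $r$. By \eqref{mecke}, $h_M(r_i)=d$ for all $i$.
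\end{proof}

The exact gauge $F(u,w)$ matters only for very short increments. For these we use integration by parts, as in \cite{MN}.

\begin{lemma}\label{short}
Let $F\in SR^2_d(0+)$ with $0<d<1$, and let $K\subset(0,\infty)$ be compact. Almost surely there are $C,\sigma_0>0$ such that, for $w\in K$ and $0<\delta=u-w\le\sigma\le\sigma_0$,
$$|M(u)-M(w)|\le2F(u,w)\sup_{w-\sigma\le r\le u}|X(r)-X(w)|+C\delta/\sigma .$$
\end{lemma}

\begin{proof}
Put $\varphi(r)=F(u,r)-F(w,r)$. Since $\varphi(u)=0$, integration by parts gives
$$M(u)-M(w)=\varphi(0)X(w)-\int_0^u(X(r)-X(w))\varphi'(r)\,dr .$$
Near the diagonal we have $\partial_rF<0$, $\partial_tF>0$ and $\partial_t\partial_rF>0$. So $\varphi$ is nonnegative on $[w-\sigma,u]$, increases up to $w$, and decreases afterwards. Its variation there is at most $2F(u,w)$. On $[0,w-\sigma]$ we have $|\varphi'(r)|\le C\delta(w-r)^{-2}$. Together with $|\varphi(0)|\le C\delta$, this proves the lemma.
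\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Lemma \ref{short} shows that \eqref{gauge} always holds with $v=0$. Suppose that it holds with some $v>0$. Then $d+v\le h_M(t)$, so $v\le1/\beta'$ by Theorem \ref{thmB}. Mytnik and Neuman \cite{MN} proved that, almost surely, for every $w\in[0,1]$,
$$\lim_{u\downarrow w}\frac{M(u)-M(w)}{F(u,w)}=X(w)-X(w-).$$
The corresponding limit for a polynomial is $0$, as $d<1$. Taking $w=r_i$ in \eqref{gauge} therefore gives $v\le\ell(t)$. By Theorem \ref{jaffard}, $\bar h^d_M(t)\le d+h_X(t)$.

Conversely, let $0<v<h_X(t)$ with $d+v\notin\mathbb N$, and let $\eps>0$ be small. Then $d+v<H\le m$, and $|x_i|\le C|r_i-t|^v$ for $r_i\le t+1$. For small $\rho$ and $I\subset B(t,\rho)$ we have
$$|r_i-t|\le2\rho\big(1+\dist(r_i,I)/|I|\big).$$
So Lemma \ref{ker}(a) gives $|x_i|\omega_m(F_{r_i},I)\le C|I|^{d-\eps}\rho^v$. Proposition \ref{onejump}, applied with a rational $h\in(d+v,H)$, yields
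$$\omega_{m+1}(M,I)\le C|I|^{d-2\eps}\rho^v .$$
By Lemma \ref{max}(a), there is a polynomial $P$ of degree less than $d+v$ such that $f=M-P$ satisfies $|f|\le C\rho^{d+v-2\eps}$ on $B(t,\rho)$.

Let $w<u$ be near $t$, and put $\delta=u-w$ and $\rho=|u-t|+|w-t|$. Marchaud's inequality \cite[Chapter 2, Theorem 8.1]{DL} on $B(t,\rho)$ gives
$$|f(u)-f(w)|\le C\delta\Big(\int_\delta^{2\rho}\frac{z^{d-2\eps}\rho^v}{z^2}\,dz+\frac{\sup_{B(t,\rho)}|f|}{\rho}\Big)\le C\delta^{d-2\eps}\rho^v .$$
Put $R=2(1+2v)/(1-d)$. If $\delta\ge\rho^R$, the last bound is at most $CF(u,w)\rho^{v-3R\eps}$, because $F(u,w)\ge\delta^{d+\eps}$.

If $\delta<\rho^R$, apply Lemma \ref{short} with $\sigma=\rho^{1+v}$. Since $v<h_X(t)$, the supremum there is $O(\rho^v)$. Also $\delta/\sigma\le\delta^{(1+d)/2}\rho^v\le F(u,w)\rho^v$, and $|P(u)-P(w)|\le C\delta$. So in this case $|f(u)-f(w)|\le CF(u,w)\rho^v$.

Thus \eqref{gauge} holds with $v-3R\eps$ in place of $v$. Let $\eps\downarrow0$ and then $v\uparrow h_X(t)$.
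\end{proof}

\section{Proofs of Propositions \ref{sharp} and \ref{examples}}\label{pfex}

\begin{proof}[Proof of Proposition \ref{sharp}]
For $\gamma>0$ let $w_\gamma(t)=\sum_{j\ge1}j^{-1}2^{-j\gamma}\cos(2^jt)$. We recall the classical reason why $h_{w_\gamma}\le\gamma$ everywhere. Take $\phi$ with $\hat\phi\in C_c^\infty(1/2,2)$ and $\hat\phi(1)=1$. The integral of $w_\gamma$ against $2^j\phi(2^j(\cdot-t))$ has modulus $\frac12j^{-1}2^{-j\gamma}$. All moments of $\phi$ vanish, so this integral is also $O(2^{-jh})$ for each $h<h_{w_\gamma}(t)$.

(a) Take $m<\gamma<d+1/\beta'$ and $a=C+w_\gamma$, with $C$ so large that $a\ge1$. The kernel $a(t)(t-r)_+^d$ has order $(d,m)$, and $M=aM^0$, where $M^0$ has kernel $(t-r)_+^d$. At almost every $t$ we have $h_{M^0}(t)>\gamma$ by Theorem \ref{thmB}, and $M^0(t)\ne0$ by Lemma \ref{scalar}(b). If $h_M(t)>\gamma$ at such a point, then $a=M/M^0$ has exponent greater than $\gamma$ there, which is impossible.

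(b) Take a nonzero $\psi\in C_c^\infty(1,2)$ with $0\le\psi\le1/2$, and put
$$F(t,r)=(t-r)_+^d\,(1+\zeta(t,r)),\qquad\zeta(t,r)=\sum_{j\ge1}j^{-1}\psi(2^j(t-r))\cos(2^jt).$$
The summands have disjoint supports. For all $i,k\ge0$, we have $(t-r)^{i+k}\partial_t^i\partial_r^k\zeta\to0$ uniformly as $t-r\to0$. So $F$ lies in every class $SR_d^k(0+)$.

On $(0,\infty)$, the function $G$ differs by a $C^\infty$ function from a positive multiple of $w_{d+1}$. Hence $h_G\le d+1$ there. We have $M=M^0+G$, where $M^0$ is driven by the driftless subordinator. Consequently $\{h_M>d+1\}\subset\{h_{M^0}\le d+1\}$ on $(0,\infty)$. The hypotheses of Theorem \ref{thmB} hold for $M^0$, so the last set has dimension at most $\beta$ by Proposition \ref{upper}. Since $\bar h^d_M\le h_M$, this contradicts \eqref{neuman} for $v>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}]
Put $k=\lfloor h\rfloor+1$. In (a) and (b), we have $\Psi(\xi)\le C(1+|\xi|^p)$ for every $p>\beta$. So $h$ is admissible if $N_hg\in L^p$ for some $p>\beta$.

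(a) Let $\lambda=(1+\gamma)h-a$. If $\rho\ge|u|/2$, then $\omega_k(g,B(u,\rho))\le C\rho^a$. Otherwise this oscillation is at most $C|u|^a\min\{1,\rho|u|^{-1-\gamma}\}^k$. Thus $N_hg$ is bounded if $\lambda\le0$, and $N_hg(u)\le C|u|^{-\lambda}$ if $\lambda>0$.

For small $u>0$ and a large constant $C$, the ball $B(u,Cu^{1+\gamma})$ contains $k+1$ points at which $g$ alternates in sign and $|g|\ge cu^a$. No polynomial of degree less than $k$ has these signs, so Whitney's theorem gives $N_hg(u)\ge cu^{-\lambda}$.

For $\lambda>0$ and small $x$, the set $A_h(x)$ therefore lies between two intervals of length comparable to $|x|^{1/\lambda}$. So $D_0(h)=\min\{1,\beta\lambda\}$. Moreover $h$ is admissible if $\beta\lambda<1$, and is not admissible if $\beta\lambda>1$. Now apply Theorem \ref{thmA}.

(b) Let $\mathcal K$ be the union of the two Cantor sets off which $g$ is locally constant. Since $g$ is $\kappa$-H\"older, $N_hg$ is bounded for $h\le\kappa$, and $N_hg(u)\le C\dist(u,\mathcal K)^{\kappa-h}$ for $h>\kappa$. The reverse inequality holds near $\mathcal K$. To see this, take a difference of step $y$ with $k$ nodes in a closed gap, one of them an endpoint, and the remaining node beyond that endpoint. Its modulus is at least $cy^\kappa$.

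So, for small $x$, the set $A_h(x)$ lies between two neighborhoods of $\mathcal K$ with radii comparable to $\delta=|x|^{1/(h-\kappa)}$. For $0<s\le1$, the $s$-dimensional content of such a neighborhood is comparable to $\delta^{(s-\kappa)_+}$. Hence $D_0(h)=\min\{1,\kappa+\beta(h-\kappa)\}$ for $h>\kappa$, and \eqref{adm} fails if $\beta(h-\kappa)>1-\kappa$. On the other hand, $N_hg\in L^p$ if $p(h-\kappa)<1-\kappa$. Now apply Theorem \ref{thmA}.

(c) For $0<u\le1/2$ and $\rho\le u^2$, we have
$$\omega_k(g,B(u,\rho))\le Ce^{-1/u}\min\{1,\rho u^{-2}e^{1/u}\}^k .$$
If $\rho>u^2$ or $u\le0$, this oscillation is at most $Ce^{-1/(2\sqrt\rho)}$. Hence
\begin{equation}\label{expchirp}
N_hg(u)\le C+Cu^{-2h}e^{(h-1)/u}\one_{\{u>0\}} .
\end{equation}
So $g$ is H\"older continuous, and every $h<1$ is admissible. For $h>1$, the alternation argument of (a) gives $N_hg(u)\ge ce^{(h-1)/u}$ for small $u>0$. Then $|A_h(x)|\ge c/\log(1/x)$ for small $x$, which is not $\pi$-integrable. Thus $H=1$.

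Fix $c\in(0,1)$, and remove from $\R_+$ the intervals $(r_i,r_i+z_i)$, where $z_i=c/\log(1/x_i)$. The points $(r_i,z_i)$ form a Poisson process whose intensity is a restriction of $cz^{-2}\,dr\,dz$. For the unrestricted intensity, the uncovered set is distributed as the closed range of a stable subordinator of index $1-c$ \cite{Man,FFS}. So our uncovered set has dimension at least $1-c$ in $(L,\infty)$.

Let $t$ be uncovered, and let $1<h<h'<1+c$. For $r_i<t$ we have $e^{1/(t-r_i)}\le x_i^{-1/c}$. By \eqref{expchirp},
$$N_hM(t)\le\sum_{r_i\le t+1}x_iN_hg(t-r_i)\le C\sum_{r_i\le t+1}x_i^{1-(h'-1)/c}.$$
The last sum is finite because $\beta=0$. Therefore $h_M(t)\ge1+c$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bal} P.~Balan\c ca. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.} 19(101):1--37, 2014.
\bibitem{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.
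\bibitem{DS} R.~A. DeVore and R.~C. Sharpley. Maximal functions measuring smoothness. \emph{Mem. Amer. Math. Soc.} 47(293), 1984.
\bibitem{Dur} A.~Durand. Singularity sets of L\'evy processes. \emph{Probab. Theory Related Fields} 143:517--544, 2009.
\bibitem{DEK} A.~Dvoretzky, P.~Erd\H os and S.~Kakutani. Nonincrease everywhere of the Brownian motion process. In \emph{Proc. Fourth Berkeley Symp.}, Vol.~II, 103--116, 1961.
\bibitem{Fal} K.~J. Falconer. Sets with large intersection properties. \emph{J. London Math. Soc.} 49:267--280, 1994.
\bibitem{FJJS} D.-J. Feng, E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a and V.~Suomala. Dimensions of random covering sets in Riemann manifolds. \emph{Ann. Probab.} 46:1542--1596, 2018.
\bibitem{FFS} P.~J. Fitzsimmons, B.~Fristedt and L.~A. Shepp. The set of real numbers left uncovered by random covering intervals. \emph{Z. Wahrsch. Verw. Gebiete} 70:175--189, 1985.
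\bibitem{Jaf} S.~Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields} 114:207--227, 1999.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem{Man} B.~B. Mandelbrot. Renewal sets and random cutouts. \emph{Z. Wahrsch. Verw. Gebiete} 22:145--157, 1972.
\bibitem{Mat} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.
\bibitem{MN} L.~Mytnik and E.~Neuman. Sample path properties of Volterra processes. arXiv:1101.4969.
\bibitem{Neu} E.~Neuman. The multifractal nature of Volterra-L\'evy processes. arXiv:1306.3595.
\bibitem{Per} T.~Persson. A note on random coverings of tori. \emph{Bull. London Math. Soc.} 47:7--12, 2015.
\bibitem{Pet} V.~V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{SS} G.~Sa\"es and S.~Seuret. Multifractal analysis of sums of random pulses. arXiv:2011.10314.
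\end{thebibliography}
\end{document}
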